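\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}_3}

\begin{document}

\title{PT-Symmetric Oligomers of Arbitrary Length: Finiteness, Number and Instability of Asymmetric Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary states of a Kerr chain of $N$ sites with loss on one half and gain on the other. Its quadrimer version is known to have isolated asymmetric states alongside continuous PT-symmetric families. For every $N$ and all but finitely many gain strengths, we prove that there are fewer than $3^N/2$ asymmetric states, all propagation constants taken together. Hence no continuous family breaks the symmetry. The order $3^N$ is sharp: long chains with weak gain have a constant multiple of $3^N$ asymmetric, linearly unstable states. If $N+1\ge5$ is prime, finiteness extends to every nonzero PT-symmetric gain-loss profile, and no other profile supports a continuous family, again outside finitely many gain strengths. The last statement fails whenever $N+1$ is composite. The proofs use a reduction modulo 3, under which the conservative lattice becomes the Carlitz module.
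\end{abstract}

\maketitle

\section{Introduction}

Standing waves of a conservative nonlinear lattice come in families parametrized by the propagation constant. Gain and loss impose an extra balance condition, which usually leaves only isolated solutions. Systems with parity-time (PT) symmetry \cite{bender} lie between these two situations, because a PT-symmetric wave satisfies the balance automatically. Their optical realization \cite{ruter} led to an extensive study of nonlinear chains, reviewed in \cite{review}.

Li and Kevrekidis \cite{LK} analyzed such ``oligomers'' with two, three and four sites. The quadrimer had a new feature: asymmetric states, which exist only when the parameters obey a constraint. These states were observed to be unstable, with a spectrum lacking the Hamiltonian symmetry. Zezyulin and Konotop \cite{ZK} showed that the same quadrimer also carries continuous PT-symmetric families. For chains of any even length, Kevrekidis, Pelinovsky and Tyugin \cite{KPT} constructed PT-symmetric families at small and large amplitude. Pelinovsky, Zezyulin and Konotop \cite{PZK} then classified the PT-symmetric states at large propagation constant. These general-length results leave the asymmetric states undescribed.

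In the continuum, Yang conjectured that a PT-symmetric potential has no continuous families of asymmetric solitons \cite{Y1}. He also argued that a complex potential needs PT symmetry to have families at all \cite{Y2}. The reasoning is perturbative: a family would have to satisfy infinitely many solvability conditions. Special potentials nevertheless do satisfy them \cite{Y3,KZ}, so a count of conditions cannot settle the question for a given model. We know of no proof of either statement for chains of general length.

Here we give such proofs, with no restriction on the amplitude or the propagation constant. For the chain of \cite{LK} extended to $N$ sites, and outside a finite set of gain strengths, we show that there are at most
\begin{equation}
\Delta_N=\tfrac12\big(3^{\lceil N/2\rceil}-1\big)\big(3^{\lfloor N/2\rfloor}-1\big)
\label{Delta}
\end{equation}
asymmetric states (Theorem \ref{t1}). When $N+1\ge5$ is prime we obtain the lattice versions of both of Yang's statements for all nonzero gain-loss profiles, with the same proviso (Theorem \ref{t2}). We also show that (\ref{Delta}) is sharp up to a constant factor (Theorem \ref{t3}).

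The difficulty is that the first solvability condition must be shown to fail on exponentially many branches, on many of which it holds at leading order. We treat them together using Galois theory in characteristic 3. Reduction modulo a prime is an established tool for periodic points of polynomial maps \cite{doyle}, and the Galois group we need was determined by Carlitz and Hayes \cite{carlitz,hayes}. Their application to this lattice appears to be new.

Section II sets up the model and treats the shortest chains. Section III develops the tools for general $N$. Sections IV, V and VI prove the three theorems, and Section VII lists what remains open.

\section{Dimer, Trimer and Quadrimer}

With the coupling scaled to one, the dynamical equations are
\begin{equation}
i\dot u_n=-(u_{n+1}+u_{n-1})-|u_n|^2u_n-i\gamma g_nu_n,\qquad 1\le n\le N,
\end{equation}
where $u_0=u_{N+1}=0$, $\gamma>0$, and the profile $g$ is real. The chain is PT-symmetric when $g$ is \emph{antisymmetric}, $g_{N+1-n}=-g_n$. We put $m=\lfloor N/2\rfloor$. The \emph{clustered} profile is the antisymmetric one with $g_1=\dots=g_m=1$. For $N=2,3,4$ it gives the three models of \cite{LK}.

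Substituting $u_n=e^{iEt}a_n$ with real $E$ gives
\begin{equation}
Ea_n=a_{n+1}+a_{n-1}+|a_n|^2a_n+i\gamma g_na_n.
\label{stat}
\end{equation}
A \emph{state} is a pair $(E,a)$ with $a\ne0$, taken up to a constant phase. It is \emph{symmetric} if $a_{N+1-n}=e^{i\theta}a_n^*$ for some $\theta$, and \emph{asymmetric} otherwise. Equation (\ref{stat}) is a recurrence, so a state is determined by $E$ and $|a_1|>0$. For antisymmetric $g$, the sequence $a^*_{N+1-n}$ is also a solution. A state is therefore symmetric exactly when $|a_1|=|a_N|$.

Write $\rho_n=|a_n|^2$ and $a_n^*a_{n+1}=R_n-iJ_n$. Then
\begin{equation}
R_n+R_{n-1}=(E-\rho_n)\rho_n,\qquad J_n-J_{n-1}=\gamma g_n\rho_n,
\label{RJ}
\end{equation}
and summing the second equation gives the balance condition $\sum g_n\rho_n=0$.

For the clustered dimer and trimer, balance means $\rho_1=\rho_N$, so all states are symmetric. For the quadrimer it gives $\rho_1+\rho_2=\rho_3+\rho_4$, while (\ref{RJ}) gives
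\[
R_2=(\rho_2-\rho_1)(E-\rho_1-\rho_2)=(\rho_3-\rho_4)(E-\rho_3-\rho_4).
\]
An asymmetric state must then have $\rho_1+\rho_2=E$ and $R_2=0$, which is the case studied in \cite{LK}. By the equations at the end sites, $\rho_2$ and $\rho_3$ are distinct roots of $x^3-Ex^2+(1+\gamma^2)x-\gamma^2E$. Also $\rho_2\rho_3=J_2^2=\gamma^2E^2$, so the third root is $1/E$, and
\begin{equation}
\rho_2+\rho_3=E-1/E,\qquad \gamma^2E^2(E^2-1)=1 .
\label{quad}
\end{equation}
This fixes $E>0$. For every $\gamma$, the quadrimer thus has at most one mirror pair of asymmetric states.

We next derive an instability test valid for any $N$ and any antisymmetric $g$. Linearizing with $u=e^{iEt}(a+z)$ gives $\dot z=Lz$ on $\mathbb R^{2N}$, where $L=L_0-\gamma G$, $G={\rm diag}(g_n)$, and
\[
(L_0z)_n=i(z_{n+1}+z_{n-1})+i(2\rho_n-E)z_n+ia_n^2z_n^* .
\]
The matrix $L_0$ is Hamiltonian and its $2\times2$ diagonal blocks are traceless. Hence ${\rm tr}\,L_0^3={\rm tr}\,G^2L_0=0$, and antisymmetry gives ${\rm tr}\,G^3=0$. The $n$th diagonal block of $L_0^2$ is $\rho_n^2-(2\rho_n-E)^2-b_n$ times the identity, where $b_n$ is the number of neighbors of site $n$. Since $\sum g_n=\sum g_nb_n=\sum g_n\rho_n=0$, we obtain
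\begin{equation}
{\rm tr}\,L=0,\qquad {\rm tr}\,L^3=-3\gamma\,{\rm tr}\,GL_0^2=18\gamma\sum_n g_n\rho_n^2 .
\label{trace}
\end{equation}
If no eigenvalue has positive real part, the first identity makes all eigenvalues imaginary. The real number ${\rm tr}\,L^3$ must then vanish. Thus \emph{a state with $\sum g_n\rho_n^2\neq0$ is linearly unstable, and its spectrum is not invariant under $\lambda\mapsto-\lambda$}.

For the asymmetric quadrimer states, (\ref{quad}) gives $\sum g_n\rho_n^2=2(\rho_3-\rho_2)/E\ne0$. This proves the two spectral observations of \cite{LK} recalled in the Introduction.

\section{$N$-mer}

\subsection{Polynomial equations}

Define polynomials in $s,E,\gamma$ by $w_0=v_0=0$, $w_1=v_1=1$, $\rho_n=sw_nv_n$ and
\begin{equation}
w_{n+1}=(E-\rho_n-i\gamma g_n)w_n-w_{n-1},\qquad
v_{n+1}=(E-\rho_n+i\gamma g_n)v_n-v_{n-1}.
\label{rec}
\end{equation}
As polynomials in $s$, both $w_n$ and $v_n$ have degree $(3^{n-1}-1)/2$ and leading coefficient $\pm1$. Induction gives the flux identity
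\begin{equation}
s(w_nv_{n+1}-w_{n+1}v_n)=2i\gamma\sum_{j\le n}g_j\rho_j .
\label{flux}
\end{equation}
Put
\[
F=w_{N+1},\qquad M=\sum_{n=1}^N g_n\rho_n .
\]
For real $s,E,\gamma$ we have $v_n=w_n^*$. States correspond one-to-one to the real zeros $(s,E)$ of $F$ with $s>0$, through $a_n=\sqrt s\,w_n$. Every state also satisfies $M=0$.

\begin{lemma}\label{l1}
Let $g$ be antisymmetric and $S=w_{N+1-m}v_{m+1}-w_{N-m}v_m$. Then $S$ divides $F$. A state is symmetric if and only if $S=0$.
\end{lemma}

\begin{proof}
Work in the polynomial ring modulo $S$. By (\ref{rec}), two consecutive $w$'s generate the unit ideal, and so do two consecutive $v$'s. The pairs $(w_{N+1-m},w_{N-m})$ and $(v_m,v_{m+1})$ have zero determinant, so they are proportional by a unit $\tau$. We claim that
\begin{equation}
w_{N+1-n}=\tau v_n,\qquad v_{N+1-n}=\tau^{-1}w_n\qquad(0\le n\le m+1).
\label{mirror}
\end{equation}
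For $n=m,m+1$ this is immediate when $N$ is even. When $N$ is odd it follows by also using (\ref{rec}) at the central site, where $g_{m+1}=0$.

If (\ref{mirror}) holds at $n+1$ and $n$, then $\rho_{N+1-n}=\rho_n$. Antisymmetry and (\ref{rec}) then give (\ref{mirror}) at $n-1$. At $n=0$ we obtain $F=0$ modulo $S$.

At a state with $S=0$, (\ref{mirror}) is the definition of symmetry. Conversely, symmetry clearly implies $S=0$.
\end{proof}

The polynomial $S$ is real for real arguments and has leading coefficient $\pm1$ in $s$. Symmetric states thus solve one real equation in two unknowns, which is why they form families. For $N=4$ this equation has degree eight, as found in \cite{ZK}. Asymmetric states are common zeros of $F/S$ and $M$.

Let $H$ denote $F$ or $F/S$, and let $D=\deg_sH$. Consider the resultant
\[
\mathcal R(E,\gamma)=\prod_{H(s,E,\gamma)=0}M(s,E,\gamma),
\]
where the roots $s$ are counted with multiplicity. It is the determinant of multiplication by $M$ on polynomials in $s$ modulo $H$, so it is a polynomial.

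\begin{lemma}\label{l2}
Fix $\gamma$. If $\mathcal R(\cdot,\gamma)\not\equiv0$, then $H$ and $M$ have at most $D$ common zeros $(s,E)\in\mathbb C^2$.
\end{lemma}

\begin{proof}
Take any complex zero of $F$, so that $\rho_{N+1}=0$, and let $r=\max_n|\rho_n|$. Put $p_n=sw_{n+1}v_n$ and $q_n=sw_nv_{n+1}$. Then $|p_nq_n|=|\rho_n\rho_{n+1}|\le r^2$, and (\ref{flux}) gives $|p_n-q_n|\le Cr$. Hence $|p_n|,|q_n|\le C'r$, with constants independent of $s$ and $E$.

Now apply $p_n+q_{n-1}=(E-\rho_n-i\gamma g_n)\rho_n$ at a site where $|\rho_n|=r$. This gives $r\le|E|+C''$. Each factor of $\mathcal R$ is therefore $O(1+|E|)$, and $\deg_E\mathcal R\le D$.

If $H$ and $M$ have $j$ distinct common roots at $E=E_0$, multiplication by $M$ has corank at least $j$ there. Its determinant then vanishes to order at least $j$ at $E_0$. Summing over $E_0$ proves the bound.
\end{proof}

To cover all but finitely many $\gamma$, it now suffices to show that $\mathcal R(E,0)\not\equiv0$. In other words, $M$ must not vanish identically on any branch of $H=0$ at $\gamma=0$. The condition $M=0$ on such a branch is the lattice form of Yang's first solvability condition \cite{Y1}.

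\subsection{Conservative branches}

At $\gamma=0$ we label the branches by the standard anticontinuum codes \cite{MA,ABK}. Let $K$ be the $N\times N$ matrix with $(Ky)_n=y_{n+1}+y_{n-1}$. Setting $\delta=1/E$ and $a=\sqrt E\,y$, real solutions of (\ref{stat}) satisfy
\begin{equation}
y_n-y_n^3=\delta(Ky)_n .
\label{y}
\end{equation}

The map $y\mapsto y-y^3$ has three inverse branches $\psi_0,\psi_{\pm1}$, with $\psi_j(0)=j$, holomorphic on $|z|<2/\sqrt{27}$. On $|z|\le1/4$ they take distinct values and satisfy $|\psi_j|\le2$ and $|\psi_j'|\le\Lambda$ for some constant $\Lambda$. Put $\delta_1=\min\{1/16,1/(4\Lambda)\}$.

For a \emph{code} $c\in\{0,\pm1\}^N$ and complex $|\delta|\le\delta_1$, consider the map
\begin{equation}
y\longmapsto\big(\psi_{c_n}(\delta(Ky)_n)\big)_{n=1}^N .
\label{contr}
\end{equation}
It preserves the polydisc $\|y\|_\infty\le2$ and contracts by a factor $1/2$ in both $\ell^\infty$ and $\ell^1$. Its fixed point $y(c,\delta)$ solves (\ref{y}), is holomorphic in $\delta$, is real for real $\delta$, and equals $c$ at $\delta=0$. Distinct codes give distinct solutions, and the construction commutes with sign change and reflection.

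For $\delta\neq0$, the entry $y_1$ determines $y$. So the $(3^N-1)/2$ quantities
\[
s_c=E\,y_1(c,1/E)^2,\qquad c\ne0\ \text{taken up to sign},
\]
are distinct. They are therefore all the roots of $F$ at $\gamma=0$, and they are simple. On the branch $s=s_c$,
\begin{equation}
M=E\sum_ng_ny_n^2=E\sum_ng_nc_n^2+O(1).
\label{lead}
\end{equation}
Call $c$ \emph{asymmetric} if it is neither even nor odd under $n\mapsto N+1-n$. By Lemma \ref{l1}, the roots of $F/S$ are the $s_c$ with $c$ asymmetric. Counting these codes gives $\deg_s(F/S)=\Delta_N$.

\subsection{Reduction modulo 3}

The leading term in (\ref{lead}) vanishes for many asymmetric codes. The next lemma lets us pass from such a code to others.

The Taylor coefficients of $y(c,\delta)$ follow recursively from (\ref{y}), dividing only by $1-3c_n^2\in\{1,-2\}$. They lie in $\mathbb Z[1/2]$, so they can be reduced modulo 3. A bar denotes this reduction. We identify codes with vectors in $\F^N$. The \emph{orbit} of $c$ is the set of all $f(K)c$, where $f\in\F[x]$ and $f(K)$ is invertible over $\F$.

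We use the following theorem of Carlitz and Hayes \cite{carlitz,hayes}; see also \cite[Ch.~12]{rosen}. Let $\phi(X)=EX-X^3$. For $f\in\F[x]$, let $f(\phi)$ be the additive polynomial obtained by reading powers of $\phi$ as iterates. \emph{For nonconstant $U\in\F[x]$, the splitting field of $U(\phi)$ over $\F(E)$ has Galois group $(\F[x]/U)^\times$, and the class of $f$ acts on the roots by $f(\phi)$.} The usual statement concerns $\theta X+X^3$, which is $-\phi$ for $\theta=-E$.

\begin{lemma}\label{l3}
Let $c\neq0$ and let $c'$ lie in its orbit.

(a) A polynomial in $\F[E,s]$ that vanishes at $s=\bar s_c$ also vanishes at $s=\bar s_{c'}$.

(b) A polynomial in $\mathbb R[E,s]$ that vanishes identically on $s=s_c$ also vanishes identically on $s=s_{c'}$.
\end{lemma}

\begin{proof}
The series $\bar y(c)\in\F[[\delta]]^N$ is the unique solution of (\ref{y}) modulo 3 with constant term $c$. Cubing is additive in characteristic 3. Hence $c\mapsto\bar y(c)$ is $\F$-linear and commutes with $K$.

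Put $\alpha(c)=\sqrt E\,\bar y_1(c)$, so that $\bar s_c=\alpha(c)^2$. The map $\alpha$ is linear, and it is injective because $\bar y_1=0$ forces $\bar y=0$. Equation (\ref{y}) at $n=1$ reads $\phi(\alpha(c))=\alpha(Kc)$. Consequently
\[
f(\phi)(\alpha(c))=\alpha(f(K)c)\qquad\text{for all } f\in\F[x].
\]
Let $U$ be the characteristic polynomial of $K$. The $3^N$ elements $\alpha(c)$ are then all the roots of $U(\phi)$. By the theorem above, $\alpha(c)$ and $\alpha(c')$ are conjugate over $\F(E)$. This proves (a).

For (b), let $Q$ be the monic greatest common divisor, in $\mathbb R(E)[s]$, of the given polynomial and $F|_{\gamma=0}$. Then $Q=\prod(s-s_b)$, over the codes $\pm b$ on whose branches the given polynomial vanishes. By Gauss's lemma the coefficients of $Q$ lie in $\mathbb R[E]$. They are also Laurent series in $1/E$ over $\mathbb Z[1/2]$, so $Q\in\mathbb Z[1/2][E,s]$.

Applying (a) to $\bar Q$ gives $\bar s_{c'}=\bar s_b$ for one of these codes $b$. Injectivity of $\alpha$ then gives $c'=\pm b$.
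\end{proof}

\section{Clustered Oligomers}

We now return to the profile of \cite{LK}, with any number of sites.

\begin{theorem}\label{t1}
Let $N\ge2$ and let $g$ be the clustered profile. For all $\gamma$ outside a finite set, there are at most $\Delta_N$ asymmetric states, all values of $E$ taken together. The exceptional set contains no transcendental number and no fraction $3j/l$ with integers $j,l$ and $3\nmid l$.
\end{theorem}

\begin{proof}
Take $H=F/S$, so that $\mathcal R\in\mathbb Z[i\gamma,E]$. We show that $\mathcal R(E,0)$ is nonzero modulo 3. It follows that $\mathcal R(\cdot,\gamma)\not\equiv0$ for all but finitely many $\gamma$, and in particular for transcendental $\gamma$. For $\gamma=3j/l$ it follows from $\mathcal R(E,\gamma)\equiv\mathcal R(E,0)$ modulo 3. Lemma \ref{l2} then gives the theorem.

Suppose instead that $\bar M$ vanishes at $\bar s_c$ for an asymmetric code $c$. By Lemma \ref{l3}(a) and (\ref{lead}), $\sum g_nc_n'^2=0$ in $\F$ for every $c'$ in the orbit of $c$.

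Write $c=e+o$ over $\F$, with $e$ even and $o$ odd under reflection. Both are nonzero. Define
\[
\beta(e,o)=\sum_{n=1}^m e_no_n .
\]
Then $\sum g_nc_n^2=\sum_{n\le m}[(e_n+o_n)^2-(e_n-o_n)^2]=\beta(e,o)$ in $\F$.

Let $A$ and $B$ be the minimal polynomials of $K$ on the even and odd subspaces. The vector $(1,0,\dots,0)$ is cyclic for $K$, so $A$ and $B$ are coprime. By the Chinese remainder theorem, the orbit of $c$ contains $f(K)e+h(K)o$ for every unit $f$ modulo $A$ and every unit $h$ modulo $B$. Thus $\beta(f(K)e,h(K)o)=0$ for all such units.

Every polynomial $f$ is a sum of two units modulo $A$. Indeed, modulo each irreducible factor of $A$ one can choose a residue different from both $0$ and $f$, since the residue field has at least three elements. The same holds for $B$. By bilinearity, $\beta$ vanishes on $V_e\times V_o$, where
\[
V_e=\F[K]e,\qquad V_o=\F[K]o .
\]

For $e'\in V_e$ and $o'\in V_o$, summation by parts now gives
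\[
0=\beta(Ke',o')-\beta(e',Ko')=e'_{m+1}o'_m-e'_mo'_{m+1}.
\]
The right side equals $2e'_{m+1}o'_m$ for even $N$, and $e'_{m+1}o'_m$ for odd $N$. So either $e'_{m+1}=0$ throughout $V_e$, or $o'_m=0$ throughout $V_o$.

In the first case $e'_m=0$ as well: for even $N$ we have $e'_m=e'_{m+1}$, and for odd $N$ we have $2e'_m=(Ke')_{m+1}$. In the second case $o'_{m+1}=0$ by oddness. In both cases a nonzero $K$-invariant subspace vanishes at two adjacent sites. Applying $K$ repeatedly shows that it vanishes at every site, a contradiction.
\end{proof}

Outside the exceptional set, every continuous family therefore consists of symmetric states. In particular, no family of asymmetric states can bifurcate from a symmetric one as $E$ varies.

The resultant also depends polynomially on $g_1,\dots,g_m$, and we have shown that it is not the zero polynomial. For every $N$, the bound $\Delta_N$ thus holds for all antisymmetric profiles $\gamma g$ outside a proper algebraic subset.

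\section{Oligomers with Arbitrary Gain and Loss}

For a prescribed general profile, the answer depends on the arithmetic of $N+1$.

\begin{theorem}\label{t2}
Let $N\ge3$. If $N+1$ is prime and $g\ne0$ is any real profile, then for all but finitely many $\gamma$:

(a) if $g$ is not antisymmetric, there are at most $(3^N-1)/2$ states in total;

(b) if $g$ is antisymmetric, there are at most $\Delta_N$ asymmetric states.

If $N+1$ is composite, some profile that is not antisymmetric supports a continuous family for every $\gamma$.
\end{theorem}

\begin{proof}
Let $p=N+1\ge5$ be prime. Suppose that $M\equiv0$ on the conservative branch $s_c$. We show that $g=0$ if $c$ is asymmetric, and that $g$ is antisymmetric if $c$ is even or odd. Lemma \ref{l2} then gives (a) with $H=F$ and (b) with $H=F/S$.

By Lemma \ref{l3}(b) and (\ref{lead}), we have the identity of real numbers
\begin{equation}
\sum_ng_nc_n'^2=0\qquad\text{for all $c'$ in the orbit of $c$.}
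\label{orb}
\end{equation}

\emph{The orbit.} Over the algebraic closure of $\F$, the matrix $K$ has the $N$ distinct eigenvalues $\lambda=\zeta+\zeta^{-1}$, where $\zeta^{2p}=1$ and $\zeta\ne\pm1$. The eigenvectors have entries
\[
\sigma_n(\lambda)=\frac{\zeta^n-\zeta^{-n}}{\zeta-\zeta^{-1}}\in\F(\lambda),
\qquad \sigma_{p-n}(\lambda)=-\zeta^p\sigma_n(\lambda).
\]
They are nonzero for $1\le n\le N$.

Choose one $\lambda_j$ from each conjugacy class, and put $k_j=\F(\lambda_j)$. With ${\rm Tr}$ the trace to $\F$, the formula
\[
c'_n=\sum_j{\rm Tr}\big(x_j\sigma_n(\lambda_j)\big)
\]
defines a linear map $\prod k_j\to\F^N$ under which $K$ multiplies $x_j$ by $\lambda_j$. If $c'=0$, the first entry of $f(K)c'$ gives $\sum_j{\rm Tr}(f(\lambda_j)x_j)=0$ for every $f$, and hence $x=0$. So the map is an isomorphism.

Let $I$ be the set of indices with $x_j\ne0$ for the code $c$. The orbit of $c$ corresponds to $\prod_{j\in I}k_j^\times$.

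Put $\ell_n=(\sigma_n(\lambda_j))_{j\in I}$, $\omega=e^{2\pi i/3}$ and $\chi_\ell(x)=\omega^{\sum_{j\in I}{\rm Tr}(\ell_jx_j)}$. For $t\in\{0,\pm1\}$ we have $3t^2=2-\omega^t-\omega^{-t}$. Thus (\ref{orb}) becomes
\begin{equation}
\sum_ng_n\big(2\chi_0-\chi_{\ell_n}-\chi_{-\ell_n}\big)=0\qquad\text{on }\prod_{j\in I}k_j^\times .
\label{char}
\end{equation}

\emph{Independence of the characters.} Fix $j$ and let $q=|k_j|$. From $\lambda_j^q=\lambda_j$ we get $\zeta_j^q=\zeta_j^{\pm1}$, so $p$ divides one of the even numbers $q\mp1$. Hence $p\le(q+1)/2<q$. The set $\{0\}\cup\{\pm\sigma_n(\lambda_j)\}$ has at most $p$ elements, so it is a proper subset of $k_j$.

A combination of additive characters that vanishes on $k_j^\times$ is supported at $0$, so all its $q$ Fourier coefficients are equal. Any proper subset of the characters is therefore linearly independent on $k_j^\times$. Taking tensor products, the distinct characters in (\ref{char}) are linearly independent on $\prod_{j\in I}k_j^\times$.

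\emph{Coincidences.} Suppose $\ell_n=\pm\ell_{n'}$. Fix $j\in I$, and let $\xi=\pm\zeta_j$ have order $p$. For one choice of $t=\pm n'$,
\[
0=\xi^n-\xi^{-n}-\xi^t+\xi^{-t}=(\xi^n-\xi^t)(1+\xi^{-n-t}).
\]
Since $-1$ is not a power of $\xi$, we get $n'\in\{n,p-n\}$. Moreover, $\ell_{p-n}=\pm\ell_n$ holds exactly when all the signs $\zeta_j^p$, $j\in I$, agree. That is exactly when $c$ is even or odd.

So the coefficient of $\chi_{\ell_n}$ in (\ref{char}) is $-g_n$ for asymmetric $c$, and $-(g_n+g_{p-n})$ otherwise. These coefficients vanish, which proves (a) and (b).

\emph{Composite $N+1$.} Let $N+1=dl$ with $d,l\ge2$. Take a real conservative family on $d-1$ sites. Extend it by $a_d=0$, $a_{2d-n}=-a_n$ and $a_{n+2d}=a_n$. The result vanishes at all multiples of $d$. It therefore solves (\ref{stat}) for every $\gamma$ and every $g$ supported on those sites. The profile supported on site $d$ alone is not antisymmetric.
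\end{proof}

The same construction shows that (b) can fail at composite $N+1$. For $N=8$, take $g=(0,0,1,0,0,-1,0,0)$. For every $\gamma$ and every $E>2$,
\[
a=(x,z,0,-z,-x,0,x,z),\qquad x^2+z^2=E,\quad xz=1,
\]
is an asymmetric state. Some hypothesis on the length or on the profile is thus necessary. On the other hand, (b) applies to the alternating chain of \cite{KPT} whenever $N+1\ge5$ is prime.

\section{Long Oligomers}

The clustered chain has no asymmetric states for $N\le3$ and at most two for $N=4$. For large $N$, however, the bound of Theorem \ref{t1} has the correct order.

\begin{theorem}\label{t3}
There are constants $\kappa>0$ and $N_0$ with the following property. For each $N\ge N_0$ there is $\gamma_0(N)>0$ such that, for $0<\gamma<\gamma_0(N)$, the clustered chain has between $\kappa3^N$ and $\Delta_N<3^N/2$ asymmetric states. At least $\kappa3^N$ of them are linearly unstable, with spectra not invariant under $\lambda\mapsto-\lambda$.
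\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{t1}, once $\gamma_0$ is below all positive exceptional values. For the lower bound we show that $M$ changes sign on a fixed proportion of the conservative branches. Each sign change will produce a state.

\emph{Expansion on a random branch.} Choose $c$ uniformly in $\{0,\pm1\}^N$, and set
\[
\mu(\delta)=\sum g_ny_n(c,\delta)^2,\qquad \nu(\delta)=\sum g_ny_n(c,\delta)^4 .
\]
Both have mean zero, because reflecting $c$ reverses their signs.

If two codes differ at one site, the $\ell^1$ contraction (\ref{contr}) gives $\|y-y'\|_1\le4+\frac12\|y-y'\|_1$, so $\|y-y'\|_1\le8$. Changing one symbol therefore changes $\mu$ and $\nu$ by at most an absolute constant. A function of $N$ independent variables with this property has variance $O(N)$, by the Efron--Stein inequality \cite{BLM}. Hence $\mathbb E(|\mu|^2+|\nu|^2)\le CN$, uniformly for $|\delta|\le\delta_1$.

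Let $\Xi^2$ be the average of $|\mu|^2+|\nu|^2$ over the circle $|\delta|=\delta_1$, and put $Z=2\Xi/\delta_1^2$. Then $\mathbb EZ^2\le C_1N$ with an absolute constant $C_1$.

Equation (\ref{y}) gives $y_n^2=c_n^2-\delta c_n(Kc)_n+O(\delta^2)$. By Cauchy's estimates, for $0\le\delta\le\delta_1/2$,
\begin{equation}
|\mu-X+\delta Y|\le\delta^2Z,\qquad |\nu-X+2\delta Y|\le\delta^2Z,
\label{exp}
\end{equation}
where
\[
X=\sum_n g_nc_n^2,\qquad Y=\sum_{n<N}(g_n+g_{n+1})c_nc_{n+1}.
\]

\emph{Many sign changes.} Up to bounded terms, $(X,Y)$ is the difference of two independent sums of a stationary one-dependent sequence, one from each half of the chain. The central limit theorem for such sequences \cite{HR} shows that $(X,Y)/\sqrt N$ converges in law to a centered Gaussian pair. Its variances are $2/9$ and $16/9$, and its covariance is zero.

For $0<\delta_*\le\delta_1/2$, consider the event
\begin{equation}
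0<X\le\delta_*\sqrt N,\qquad Y\ge3\sqrt N,\qquad Z\le\sqrt N/\delta_* .
\label{event}
\end{equation}
As $N\to\infty$, the probability of the first two conditions tends to a limit of at least $C_2\delta_*$, with an absolute $C_2>0$. By Chebyshev's inequality, the third fails with probability at most $C_1\delta_*^2$. Fix $\delta_*<C_2/C_1$. Then (\ref{event}) has probability at least some $2\kappa>0$ for all large $N$, so it holds for at least $\kappa3^N$ pairs $\pm c$.

For each of these codes, (\ref{exp}) yields
\begin{equation}
\mu(0)>0,\qquad\mu(\delta_*)<0,\qquad \nu(\delta)-\mu(\delta)<0\quad(0<\delta\le\delta_*).
\label{signs}
\end{equation}

\emph{Continuation in $\gamma$.} Choose $\delta_c\in(0,\delta_*)$ with $\mu(\delta_c)>0$. Consider the compact arc $s=s_c(E)$, $1/\delta_*\le E\le1/\delta_c$. On it, at $\gamma=0$, we have $F=0$, $\partial_sF\ne0$ and $w_N\ne0$.

By the implicit function theorem, the real equation ${\rm Re}(w_N^*F)=0$ defines a nearby arc for small $\gamma$, on which still $s>0$ and $w_N\ne0$. By (\ref{signs}), $M$ has opposite signs at its ends, so $M=0$ at some point of it. Identity (\ref{flux}) gives $s\,{\rm Im}(w_N^*F)=-\gamma M$. Hence $F=0$ at that point, which is therefore a state.

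At $\gamma=0$, the quantity $\sum g_n\rho_n^2-EM$ equals $E^2(\nu-\mu)$. It is negative on the whole arc, and remains so for small $\gamma$. The state thus has $\sum g_n\rho_n^2<0$. It is asymmetric, and (\ref{trace}) gives both spectral statements.

Finally, the finitely many compact arcs are disjoint at $\gamma=0$. They remain disjoint for small $\gamma$, so the states obtained are distinct.
\end{proof}

\section{Conclusions}

The coexistence of symmetric families with isolated asymmetric states, found for four sites in \cite{LK,ZK}, extends to long chains. For the clustered profile of any length, asymmetric states are finite in number outside a finite set of gain strengths. For long chains with weak gain their number is of exact order $3^N$, and a fixed proportion of them is unstable. When $N+1\ge5$ is prime, and again outside finitely many gain strengths, a continuous family requires PT symmetry of both the profile and the solution. Composite values of $N+1$ admit explicit exceptions.

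Several questions remain open. For the clustered chain with $N\le4$ no value $\gamma>0$ is exceptional, but we have not shown this for $N\ge5$. We have no estimate of $\gamma_0(N)$, so the count at fixed gain as $N\to\infty$ is undetermined. We also do not know whether every asymmetric state of the clustered chain is unstable, as it is in the quadrimer. Finally, at composite $N+1$ it would be useful to characterize all profiles that support asymmetric families, beginning with the alternating chain.

\end{document}
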